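# The Tate Intermediate Value Theorem from a modular law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Tate Intermediate Value Theorem of Balmer and Sanders, in its strong form and with no extra hypotheses. A tensor-triangulated category and its completion share an ideal. Dedekind's modular law holds for this ideal, and the intermediate point then comes from one application of the existence lemma for primes. No reduction to the local case is needed.

## 1. The theorem

Let $\mathcal T$ be a rigidly-compactly generated tensor-triangulated category, with unit $\mathbf 1$ and internal hom $[-,-]$. Let $\mathcal K\subseteq\mathcal T$ be the subcategory of compact, equivalently dualizable, objects. We abbreviate "tensor-triangulated" to "tt". An *ideal* of a tt-category is a thick tensor ideal, and $\mathcal J\vee\mathcal I$ is the smallest ideal containing $\mathcal J$ and $\mathcal I$.

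Fix a Thomason subset $Y\subseteq\operatorname{Spc}\mathcal K$, that is, a union of supports of objects. Put
$$\mathcal J=\{c\in\mathcal K:\operatorname{supp}(c)\subseteq Y\}.$$
Write $x\leadsto y$ for $y\in\overline{\{x\}}$. Points of the spectrum are prime ideals [1], and
$$x\leadsto y\iff y\subseteq x,\qquad\qquad x\notin Y\iff \mathcal J\subseteq x. \tag{1}$$

Let $\mathcal T_Y$ be the localizing subcategory generated by $\mathcal J$. Let $e\to\mathbf 1\to f\to\Sigma e$ be the exact triangle with $e\in\mathcal T_Y$ and $f\in\mathcal T_Y^\perp$. The *Tate ring*, introduced by Greenlees [8], is
$$\mathbf t_Y=f\otimes[e,\mathbf 1].$$
Its support $\operatorname{Supp}(\mathbf t_Y)\subseteq \operatorname{Spc}\mathcal K$ is the image of its homological support; the definition is recalled in §4.

The *completion* of $\mathcal K$ along $Y$ is the tt-category $\mathcal L$ of dualizable objects of $\mathcal T_Y^{\perp\perp}$. The completion functor $F=[e,-]\colon\mathcal K\to\mathcal L$ induces
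$$\varphi\colon\operatorname{Spc}\mathcal L\to\operatorname{Spc}\mathcal K,\qquad Q\mapsto F^{-1}(Q).$$

**Theorem** (Balmer–Sanders [6]). *Let $x,y\in\operatorname{Spc}\mathcal K$ with $x\notin Y$ and $y\in Y$.*

**(a)** *There is exactly one $\hat y\in\operatorname{Spc}\mathcal L$ with $\varphi(\hat y)=y$.*

**(b)** *If $x\leadsto y$, then there is $Q\in\operatorname{Spc}\mathcal L$ such that*
$$Q\leadsto\hat y,\qquad \varphi(Q)\notin Y,\qquad x\leadsto\varphi(Q)\leadsto y.$$

**(c)** *Every point of $\operatorname{Im}(\varphi)\smallsetminus Y$ lies in $\operatorname{Supp}(\mathbf t_Y)$.*

*Consequently, $x\leadsto y$ if and only if $x\leadsto z\leadsto y$ for some $z\in\operatorname{Supp}(\mathbf t_Y)$.*

The last sentence is the Tate Intermediate Value Theorem [6, Theorem 1.3]. It follows at once from (b), (c) and the transitivity of $\leadsto$. Part (b) is the strong form [6, Theorem 6.1].

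### Previous work

The only earlier proof I know is the original one. It obtains (b) in four steps:

1. Completion is functorial for geometric functors [6, Proposition 5.2].
2. The completion of a local category is local, and $\varphi$ preserves the closed point [6, Proposition 4.10].
3. One localizes $\mathcal T$ at $y$, completes the localization, and compares the four resulting spectra. This reduces (b) to the local case.
4. In the local case one uses that $e\otimes b$ and $f\otimes b$ cannot both be compact and nonzero [6, Claim 6.3].

Completion has since been studied by Heard–Nielsen [9] and Balmer–Kommerell–Van Rooy [5]. They show that it preserves, respectively, the formal spectrum along $Y$ and the homological residue fields over $Y$.

### What is new

We replace all four steps by one identity, valid for every ideal $\mathcal I$ of $\mathcal L$:
$$F^{-1}(\mathcal J\vee\mathcal I)=\mathcal J\vee F^{-1}(\mathcal I).$$
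The model is Dedekind's modular law. If commutative rings $R\subseteq S$ share an ideal $J$, then $R\cap(J+I)=J+(R\cap I)$ for every ideal $I$ of $S$. Indeed, if $b=c+d$ with $b\in R$, $c\in J$ and $d\in I$, then $d=b-c$ lies in $R$. Our proof is the same, with a cone in place of the difference $b-c$.

This identity and the resulting proof of (b) are the contribution of this note. The same argument proves (b) for a larger class of functors, with no ambient category $\mathcal T$ (§5).

The proofs of (a), (c) and Lemma 2 are condensed versions of arguments in [6], which also produces $Q$ by the existence lemma for primes. They are given in full, so no result of [6] is assumed. Lemma 1 is essentially known, and is also proved in full.

## 2. Standard facts

Parts (a) and (b) use three facts.

**(A) Torsion and complete objects are equivalent** [10, §3.3], [8], [4]. The subcategory $\mathcal T_Y$ is a tensor ideal of $\mathcal T$, and $e\otimes t\to t$ is invertible for $t\in\mathcal T_Y$. Thus $\mathcal T_Y$ is a tt-category with unit $e$. The functor $e\otimes-$ is a tt-equivalence $\mathcal T_Y^{\perp\perp}\to\mathcal T_Y$, and it inverts the natural map $t\to[e,t]$ for every $t\in\mathcal T$.

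**(B) Compact objects** [14, Lemma 2.2]. The compact objects of $\mathcal T_Y$ are exactly the objects of $\mathcal J$.

**(C) Existence of primes** [1, Lemma 2.2]. Let $S$ be a multiplicative class in an essentially small tt-category, meaning that it contains the unit and is closed under $\otimes$. Every ideal disjoint from $S$ is contained in a prime disjoint from $S$.

By (A), we may and do take
$$\mathcal L=\{\text{dualizable objects of }(\mathcal T_Y,\otimes,e)\},\qquad F=e\otimes-.$$
Now $\mathcal K$ and $\mathcal L$ are full triangulated subcategories of $\mathcal T$, with the same tensor product and with units $\mathbf 1$ and $e$. For $c\in\mathcal J$ we have $Fc\cong c$. Hence both categories contain $\mathcal J$.

## 3. The modular law and the strong form

The first lemma is the analogue of writing an element of $J+I$ as $c+d$. It combines a criterion of Jørgensen–Kato [11, Theorem A] with the fact that ideals in a rigid tt-category commute in the sense of Krause [13].

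**Lemma 1.** *Let $\mathcal J,\mathcal I$ be any two ideals of a rigid tt-category, and let $u\in\mathcal J\vee\mathcal I$. Then there is a morphism $c\to u\oplus\Sigma u$ with $c\in\mathcal J$ and with cone in $\mathcal I$.*

*Proof.* Write $\mathcal J*\mathcal I$ for the class of objects $w$ that fit in an exact triangle $c\to w\to d\to\Sigma c$ with $c\in\mathcal J$ and $d\in\mathcal I$. We must show that $u\oplus\Sigma u\in\mathcal J*\mathcal I$.

First, $\mathcal I*\mathcal J\subseteq\mathcal J*\mathcal I$. Indeed, an object of $\mathcal I*\mathcal J$ is the cone of a morphism $\delta\colon c\to d$ with $c\in\mathcal J$ and $d\in\mathcal I$. By rigidity, $\delta$ factors as
$$c\xrightarrow{\ \alpha\ }d\otimes c^\vee\otimes c\xrightarrow{\ \beta\,=\,1\otimes\mathrm{ev}\ }d.$$
The middle object lies in $\mathcal J\cap\mathcal I$, so $\operatorname{cone}\alpha\in\mathcal J$ and $\operatorname{cone}\beta\in\mathcal I$. The octahedral axiom gives $\operatorname{cone}\delta\in\mathcal J*\mathcal I$.

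Since $*$ is associative [7, Lemme 1.3.10], it follows that
$$(\mathcal J*\mathcal I)*(\mathcal J*\mathcal I)\subseteq\mathcal J*\mathcal J*\mathcal I*\mathcal I=\mathcal J*\mathcal I.$$
The class $\mathcal J*\mathcal I$ is also closed under $\Sigma^{\pm1}$ and under tensoring with any object. So it is a triangulated subcategory, and the direct summands of its objects form an ideal containing $\mathcal J$ and $\mathcal I$. Hence $u\oplus v\in\mathcal J*\mathcal I$ for some $v$. The cone of the endomorphism $0\oplus\mathrm{id}_v$ of this object is $u\oplus\Sigma u$. ∎

We return to the categories $\mathcal J$, $\mathcal K$ and $\mathcal L$ of §2.

**Lemma 2.** *$\mathcal J$ is an ideal of $\mathcal L$.*

*Proof.* It is thick in $\mathcal T$, hence in $\mathcal L$. Let $c\in\mathcal J$, and let $d\in\mathcal L$ have dual $d^\vee$ in $\mathcal L$. On $\mathcal T_Y$, the functor $\operatorname{Hom}(c\otimes d,-)\cong\operatorname{Hom}(c,d^\vee\otimes-)$ preserves coproducts. So $c\otimes d\in\mathcal J$ by (B). ∎

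(The notation $\operatorname{Spc}\mathcal L$ presupposes that $\mathcal L$ is essentially small. This follows from Lemma 2. For some infinite cardinal $\kappa$, the object $e$ lies in the essentially small subcategory $\mathcal C$ obtained by closing $\mathcal J$ under shifts, cones and coproducts of size at most $\kappa$. For $d\in\mathcal L$ we have $d\otimes\mathcal J\subseteq\mathcal J$, hence $d\otimes\mathcal C\subseteq\mathcal C$, hence $d\cong d\otimes e\in\mathcal C$.)

**Proposition 3** (Modular law). *For every ideal $\mathcal I$ of $\mathcal L$,*
$$F^{-1}(\mathcal J\vee\mathcal I)=\mathcal J\vee F^{-1}(\mathcal I).$$

*Proof.* The inclusion $\supseteq$ is clear. Conversely, let $b\in\mathcal K$ satisfy $Fb\in\mathcal J\vee\mathcal I$, and put $b'=b\oplus\Sigma b$. Lemma 1 gives $\gamma\colon c\to e\otimes b'$ with $c\in\mathcal J$ and $\operatorname{cone}\gamma\in\mathcal I$. The composite
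$$c\xrightarrow{\ \gamma\ }e\otimes b'\longrightarrow b'$$
is a morphism of $\mathcal K$. Let $a\in\mathcal K$ be its cone. The functor $e\otimes-$ inverts the second arrow, so
$$Fa\cong e\otimes\operatorname{cone}\gamma\cong\operatorname{cone}\gamma\in\mathcal I.$$
The triangle $c\to b'\to a\to\Sigma c$ shows that $b'$, and hence $b$, lies in $\mathcal J\vee F^{-1}(\mathcal I)$. ∎

**Proof of (a).** By (1), there is $c\in\mathcal J\smallsetminus y$. By Lemma 2, $c\otimes-$ is an exact functor $\mathcal L\to\mathcal J\subseteq\mathcal K$. So
$$\hat y:=\{d\in\mathcal L: c\otimes d\in y\}$$
is thick. Since $y$ is prime and $c\notin y$, the isomorphism
$$(c\otimes d)\otimes(c\otimes d')\cong c\otimes(c\otimes d\otimes d')$$
shows that $d\otimes d'\in\hat y$ if and only if $d\in\hat y$ or $d'\in\hat y$. Likewise, $c\otimes Fa\cong c\otimes a$ shows that $F^{-1}(\hat y)=y$. Thus $\hat y$ is a prime ideal over $y$.

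Let $P$ be any prime over $y$. Then $P\cap\mathcal J=y\cap\mathcal J$, and in particular $c\notin P$. So $d\in P\iff c\otimes d\in P\iff c\otimes d\in y$. That is, $P=\hat y$. ∎

**Proof of (b).** By the modular law and (1),
$$F^{-1}(\mathcal J\vee\hat y)=\mathcal J\vee y\subseteq x.$$
So the ideal $\mathcal J\vee\hat y$ is disjoint from the multiplicative class $F(\mathcal K\smallsetminus x)$. By (C), it lies in a prime $Q$ disjoint from that class. Then $\hat y\subseteq Q$ and $\mathcal J\vee y\subseteq\varphi(Q)\subseteq x$. By (1), these inclusions are the assertions of (b). ∎

This proves the strong form.

## 4. The support of the Tate ring

Let $\operatorname{Mod}\mathcal K$ be the category of additive functors $\mathcal K^{\mathrm{op}}\to\mathrm{Ab}$, with the Day tensor product. Let $\operatorname{mod}\mathcal K$ be its abelian subcategory of finitely presented objects. Define $h\colon\mathcal T\to\operatorname{Mod}\mathcal K$ by $h(t)=\operatorname{Hom}(-,t)|_{\mathcal K}$.

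A *homological prime* is a maximal proper Serre tensor ideal $\mathcal B$ of $\operatorname{mod}\mathcal K$. It generates a localizing subcategory $\langle\mathcal B\rangle$ of $\operatorname{Mod}\mathcal K$, and $h$ induces a coproduct-preserving homological functor
$$h_{\mathcal B}\colon\mathcal T\to\operatorname{Mod}\mathcal K/\langle\mathcal B\rangle.$$
The kernel of $h_{\mathcal B}$ on $\mathcal K$ is the prime $\pi(\mathcal B)=\{a\in\mathcal K:h(a)\in\mathcal B\}$ [2, §3]. For a ring object $R$, the support used in [6] is
$$\operatorname{Supp}(R)=\{\pi(\mathcal B): h_{\mathcal B}(R)\neq0\};$$
see [3, Theorem 4.7]. We use two basic facts about these notions.

**(D) Extension to modules** [12, §2]. An exact functor $G\colon\mathcal K\to\mathcal M$ between essentially small triangulated categories extends along the Yoneda embeddings to an exact functor $G_!\colon\operatorname{mod}\mathcal K\to\operatorname{mod}\mathcal M$. If $G$ is a tt-functor, then $G_!$ preserves the Day tensor product.

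**(E) Existence of homological primes** [2, Lemma 3.8]. Let $S\subseteq\mathcal K$ be multiplicative. Every Serre tensor ideal of $\operatorname{mod}\mathcal K$ disjoint from $h(S)$ is contained in a homological prime disjoint from $h(S)$.

**Proof of (c).** Let $z=\varphi(Q)\notin Y$. The tt-functor $G\colon\mathcal K\to\mathcal L\to\mathcal L/Q$ has kernel $z$. So $\ker G_!$ is a Serre tensor ideal that contains $h(z)$ and is disjoint from $h(\mathcal K\smallsetminus z)$. By (E), there is a homological prime $\mathcal B\supseteq\ker G_!$ with $\pi(\mathcal B)=z$.

Let $\eta\colon\mathbf 1\to A=[e,\mathbf 1]$ be the natural map. By Yoneda, $\ker h(\eta)$ is the sum of the submodules $\operatorname{im}h(\alpha)$, where $\alpha\colon a\to\mathbf 1$ runs over the morphisms of $\mathcal K$ with $\eta\alpha=0$. Since $e\otimes\eta$ is invertible by (A), each such $\alpha$ has $F\alpha=0$. Then
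$$G_!(\operatorname{im}h(\alpha))\cong\operatorname{im}h(G\alpha)=0,$$
so $\operatorname{im}h(\alpha)\in\mathcal B$. Thus $\ker h(\eta)\in\langle\mathcal B\rangle$, and the nonzero object $h_{\mathcal B}(\mathbf 1)$ embeds in $h_{\mathcal B}(A)$.

Finally, $\mathcal J\subseteq z$, so $h_{\mathcal B}$ vanishes on $\mathcal J$ and hence on $\mathcal T_Y$. The triangle $e\otimes A\to A\to\mathbf t_Y\to\Sigma e\otimes A$ gives $h_{\mathcal B}(\mathbf t_Y)\cong h_{\mathcal B}(A)\neq0$. Therefore $z\in\operatorname{Supp}(\mathbf t_Y)$. ∎

The proof of the theorem is complete. It assumes no enhancement of $\mathcal T$, no noetherian condition, no closedness of $Y$, and no injectivity of $\pi$.

## 5. A version for small categories

This section is not needed for the theorem. Let $F\colon\mathcal K\to\mathcal L$ now be any tt-functor between essentially small rigid tt-categories, and let $\varphi=\operatorname{Spc}F$. Let $Y\subseteq\operatorname{Spc}\mathcal K$ be Thomason. Following [5], call $F$ an *equivalence over $Y$* if it restricts to an equivalence from the ideal $\mathcal J$ of objects supported on $Y$ to the ideal $\mathcal J'$ of objects supported on $\varphi^{-1}(Y)$.

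**Proposition 4.** *Let $F$ be an equivalence over $Y$. Let $P\in\operatorname{Spc}\mathcal L$, and let $x\notin Y$ satisfy $x\leadsto\varphi(P)$. Then there is $Q\leadsto P$ with $\varphi(Q)\notin Y$ and $x\leadsto\varphi(Q)$.*

*Proof.* Let $c\in\mathcal J$ and $b\in\mathcal K$. Since $c$ is a retract of $c\otimes c^\vee\otimes c$, the map $\operatorname{Hom}(c,b)\to\operatorname{Hom}(Fc,Fb)$ is a retract of the map induced by $F$ on
$$\operatorname{Hom}(c\otimes c^\vee\otimes c,\,b)\cong\operatorname{Hom}(c\otimes c,\,c\otimes b).$$
The latter map is bijective because $c\otimes c$ and $c\otimes b$ lie in $\mathcal J$. So the former is bijective too.

Suppose $Fb\in\mathcal J'\vee P$. Lemma 1 gives a morphism $Fc\to F(b\oplus\Sigma b)$ with $c\in\mathcal J$ and cone in $P$. It lifts to a morphism $c\to b\oplus\Sigma b$, whose cone lies in $\varphi(P)$. Thus $b\in\mathcal J\vee\varphi(P)\subseteq x$. By (C), there is a prime $Q\supseteq\mathcal J'\vee P$ disjoint from $F(\mathcal K\smallsetminus x)$. It has the required properties by (1). ∎
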